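\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{problem}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Superintegrable Magnetic Flows]{On Superintegrable Magnetic Flows and their Infinitesimal Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a magnetic geodesic flow with non-zero field on a Riemannian manifold of odd dimension is never maximally superintegrable by integrals polynomial, or even rational, in the momenta. This settles in the negative a problem of Bolsinov, Konyaev and Matveev. On a surface, superintegrability forces the curvature and the field to be constant. Allowing a scalar potential, we classify the analytic superintegrable magnetic systems on surfaces that have an infinitesimal automorphism, with no restriction on the degree of the integrals.
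\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Magnetic Flows}
Let $M$ be a connected smooth $n$-manifold with a metric $g$ and a closed $2$-form $B$. The {\it Lorentz force} is the endomorphism $Y$ of $TM$ given by $g(Yu,v)=B(u,v)$. The {\it magnetic flow} is the flow of the equation
\[
\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma\,.
\]
Its generator $\xi$ is the Hamiltonian vector field of $H=\frac12g(v,v)$ for a symplectic form $\Omega$ on $TM$, the canonical form twisted by $B$.

A first integral is {\it polynomial} if it is a polynomial in the velocities with smooth coefficients. It is {\it rational} if it is a quotient of two such polynomials, the denominator being non-zero on a dense set. Integrals are {\it independent} if their differentials are linearly independent on a dense set. There are at most $2n-1$ independent integrals, and the flow is {\it maximally superintegrable} when this number is reached.

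The basic example is a uniform field on a surface of constant curvature. It is the only example on a surface with two additional linear integrals (see \cite{BKM}), and it has analogues in every even dimension.

Dimension three has resisted. A uniform field in $\mathbb R^3$ has four polynomial integrals, but its fifth integral is transcendental \cite{MSW}. The known maximally superintegrable magnetic systems with polynomial integrals, starting with the monopole of \cite{MC}, need a scalar potential. The following appears in a recent list of open problems.

\begin{quote}
{\it Construct, in dimension three, maximally superintegrable magnetic geodesic flows with nontrivial magnetic fields, without a scalar potential, and with first integrals polynomial in momenta.}
\begin{flushright}
Bolsinov, Konyaev and Matveev \cite[Problem 48]{BKM}.
\end{flushright}
\end{quote}

\subsection{Infinitesimal Automorphisms}
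Our approach to Theorem \ref{T:3} is borrowed from web geometry. Mar\'{\i}n, Pereira and Pirio \cite{MPP} let an infinitesimal automorphism of a planar web act by Lie derivative on the finite-dimensional space of abelian relations. Every relation then splits along the generalized eigenspaces, and the eigenvalue zero is studied apart from the others.

A similar splitting appears in the proofs of Theorems \ref{T:1} and \ref{T:2}. Without a potential, every point of the zero section is an equilibrium, and $\xi$ itself acts on the finite-dimensional spaces of jets at that point. Its eigenspaces produce further, formal, infinitesimal automorphisms which preserve all the integrals. With a potential these equilibria disappear. We then assume an infinitesimal automorphism and let it act on the integrals of bounded degree, as Matveev and Shevchishin \cite{MS} did for cubic integrals of geodesic flows.

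\subsection{The Number of Integrals}
Let $r(x)$ be the dimension of the $\Q$-vector space spanned by the eigenvalues of $Y_x$.

\begin{THM}\label{T:1}
Let $g$ have any signature, and suppose that the magnetic flow has $s$ independent rational integrals. Then, for $x$ in a dense open subset of $M$,
\[
s\le 2n-r(x)\,,
\]
and equality can hold only if $Y_x$ is invertible and $x$ is a critical point of all the functions $\tr Y^k$.

In particular, if $s=2n-1$, then either $Y$ is everywhere nilpotent, or $B$ is symplectic and the eigenvalues of $Y$ are constant with rational ratios.
\end{THM}

The inequality is a case of the known bound by resonances at an equilibrium \cite{CLZ}. What matters here is the case of equality. A nilpotent skew-symmetric endomorphism of a Euclidean space is zero, so we obtain the answer to the problem above.

\begin{cor}\label{C:odd}
On a Riemannian manifold of odd dimension $n$, a magnetic flow with $B\not\equiv0$ has at most $2n-2$ independent rational integrals. In particular, Problem~48 of \cite{BKM} has no Riemannian solution, not even a local one.
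\end{cor}

The bound is attained, and the signature cannot be ignored: see \S\ref{S:examples}.

\subsection{Rigidity}
The next term of the same analysis involves the curvature.

\begin{THM}\label{T:2}
Let $g$ be Riemannian and $B\not\equiv0$. Assume that $n\le3$, or that $B$ is parallel. If the magnetic flow has $2n-1$ independent rational integrals, then one of the following holds:
\begin{enumerate}
\item[(i)] $g$ is K\"ahler of constant holomorphic sectional curvature, and $B$ is a constant multiple of the K\"ahler form;
\item[(ii)] $g$ is flat, $B$ is parallel and symplectic, and the eigenvalues of $Y$ have rational ratios.
\end{enumerate}
Conversely, these flows have $2n-1$ independent polynomial integrals near each point of $M$.
\end{THM}

Thus on a surface the result known for linear integrals holds in every degree. Similar conclusions have been reached from the assumption that slow orbits are periodic. This was done by Kudryavtseva and Podlipaev \cite{KP} for surfaces of revolution, by Asselle and Benedetti \cite{AB} for closed surfaces, and by Benedetti, Bimmermann and Sanjay \cite{BBS} for closed manifolds with symplectic $B$. The curvature term in \S\ref{S:T2} is the one familiar from these works. Theorems \ref{T:1} and \ref{T:2} are local and assume nothing about the orbits.

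\subsection{Surfaces with a Potential}
Consider now a real analytic Riemannian surface with a magnetic form $B\not\equiv0$ and a potential $W$. Suppose that a vector field $X\neq0$ preserves $g$, $B$ and $W$. Near a point where $X$ does not vanish, we choose coordinates with $X=\partial_x$ and $g=dy^2+dx^2/q(y)$. Let $I$ and $p$ be the canonical momenta of $x$ and $y$. Up to normalization, the Hamiltonian is
\begin{equation}\label{E:H}
H=p^2+Q(y,I)\,,\qquad Q=q(y)\big(I-a(y)\big)^2+W(y)\,,
\end{equation}
and $B\not\equiv0$ means that $a$ is not constant. The system is {\it superintegrable} if it has a polynomial integral independent of $H$ and $I$. Finding these systems is a local, magnetic version of Bertrand's problem.

Let $\mathcal P$ be the complex vector space spanned by the functions
\[
t^{m}\quad\text{and}\quad (t-c)^{-m-3/2}\,,\qquad m=0,1,2,\ldots,\quad c\in\C\,.
\]

\begin{THM}\label{T:3}
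Near a generic point, the system \eqref{E:H} with $a$ non-constant is superintegrable if and only if one of the following holds, up to adding a constant to $Q$ and a complex constant to $y$:
\begin{enumerate}
\item[(a)] the curvature, the potential $W$ and the ratio of $B$ to the area form are constant;
\item[(b)] $Q=L_1^2/\cos^2(ky)+L_2^2/\sin^2(ky)$, where $L_1,L_2\in\C[I]$ have degree one and slopes in rational ratio, and $k\in\C^*$;
\item[(c)] $Q=L^2/y^2+\omega^2y^2+2\nu\omega L$, where $L\in\C[I]$ has degree one, $\omega\in\C^*$ and $\nu\in\Q^*$;
\item[(d)] $Q=A(I)+t(y)\,C(I)$, where $A,C\in\C[I]$ have degree at most two and $t(y)$ is the inverse function of a non-constant element of $\mathcal P$.
\end{enumerate}
\end{THM}

Family (c) is the Fock--Darwin oscillator. Family (b) comes, over $\C$, from the geodesic flow of the round $3$-sphere by reduction along a circle action. Family (d) is a magnetic counterpart of the metrics of Valent \cite{V}. In the Euclidean plane, the study of integrals of degree at most two in \cite{BW} led only to uniform superintegrable fields. Family (d) contains infinitely many non-uniform ones (see Example \ref{Ex:plane}).

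\section{Generalities on the Lie derivative at an equilibrium}\label{S:gen}

Fix $x_0\in M$ and let $o=(x_0,0)\in TM$. Let $\OO=\C[[x,v]]$ be the ring of formal series at $o$, with maximal ideal $\mm$ and fraction field $\mathcal K$. The field $\xi$ vanishes on the zero section, where its Jacobian matrix is
\begin{equation}\label{E:lin}
D\xi(x,0)=\begin{pmatrix}0&\mathrm{Id}\\0&Y_x\end{pmatrix}.
\end{equation}
So $\xi$ acts on each finite-dimensional space $\OO/\mm^k$. Its eigenvalues there lie in the $\Q$-span $\Lambda$ of the eigenvalues of $Y_{x_0}$.

For $\lambda\in\Lambda$, let $\OO_\lambda$ be the set of $f\in\OO$ such that $(\xi-\lambda)^jf\to0$ in the $\mm$-adic topology. It maps onto the generalized $\lambda$-eigenspace of every $\OO/\mm^k$, and each series is uniquely a convergent sum of elements of the spaces $\OO_\lambda$. Since $\xi$ is a derivation of both the product and the Poisson bracket,
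\begin{equation}\label{E:grading}
\OO_\lambda\,\OO_\mu\subset\OO_{\lambda+\mu}\,,\qquad
\{\OO_\lambda,\OO_\mu\}\subset\OO_{\lambda+\mu}\,.
\end{equation}

Given a $\Q$-linear map $\chi:\Lambda\to\C$, let $T_\chi$ be the continuous operator which multiplies $\OO_\lambda$ by $\chi(\lambda)$. By \eqref{E:grading}, it is a formal vector field preserving $\Omega$. When $\chi$ is the inclusion, $T_\chi$ is the semisimple part of $\xi$, which we denote by $S$.

These fields and the next proposition belong to the theory of Poincar\'e--Dulac normal forms \cite{Wa,Z}. For charged particles, a formal circle symmetry goes back to Kruskal \cite{K}.

\begin{prop}\label{P:hidden}
If $F\in\mathcal K$ and $\xi F=0$, then $T_\chi F=0$ for every $\chi$.
\end{prop}

\begin{proof}
Write $F=f/h$ with $f,h\in\OO$. From $f=Fh$ we get $\xi^jf=F\,\xi^jh$ for all $j$. Hence $h\,P(\xi)f=f\,P(\xi)h$ for every polynomial $P$. On $\OO/\mm^k$ the projections onto the generalized eigenspaces are polynomials in $\xi$, and therefore so is $T_\chi$. Thus $h\,T_\chi f-f\,T_\chi h\in\mm^k$ for every $k$.
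\end{proof}

\section{Magnetic flows without potential}

\subsection{Proof of Theorem \ref{T:1}}\label{S:T1}
Let $F_j=f_j/h_j$, $1\le j\le s$, be independent rational integrals, and set
\[
\Theta=\bigwedge_{j=1}^s\,(h_j\,df_j-f_j\,dh_j)\,.
\]
Let $M^\circ$ be the set of points $x$ such that none of $h_1,\ldots,h_s,\Theta$ vanishes at all points of $T_xM$. It is open and dense. Take $x_0\in M^\circ$. The $h_j$ and the coefficients of $\Theta$ are polynomials on $T_{x_0}M$, so the Taylor series of the $h_j$ and of $\Theta$ at $o$ are non-zero. The $F_j$ therefore define elements of $\mathcal K$ with independent differentials. The vector fields with coefficients in $\mathcal K$ which annihilate them form a $\mathcal K$-vector space $\mathcal V$ of dimension $2n-s$, and $\xi\in\mathcal V$.

Put $r=r(x_0)$. Choose eigenvalues $\lambda_1,\ldots,\lambda_r$ of $Y_{x_0}$ forming a basis of $\Lambda$, and let $T_1,\ldots,T_r$ be the fields attached to the dual basis. They lie in $\mathcal V$ by Proposition \ref{P:hidden}. They are linearly independent over $\mathcal K$, because $T_iw_j=\delta_{ij}w_j$ for any non-zero $w_j\in\OO_{\lambda_j}$. Hence $r\le2n-s$.

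Suppose that equality holds. Then $\xi$ is a $\mathcal K$-linear combination of the $T_i$. These fields vanish on $\OO_0$, so
\begin{equation}\label{E:zero}
\xi(\OO_0)=0\,.
\end{equation}
Reading this in $\mm/\mm^2$, we see that $D\xi(o)$ has no non-trivial Jordan block for the eigenvalue zero. But if $Y_{x_0}u=0$, the matrix \eqref{E:lin} sends $(0,u)$ to $(u,0)$ and $(u,0)$ to $0$. Therefore $Y_{x_0}$ is invertible.

The space $\OO_0$ contains $n$ series with independent differentials at $o$. By \eqref{E:zero}, their Hamiltonian fields $Z_1,\ldots,Z_n$ commute with $\xi$. In coordinates this reads $D\xi\cdot Z_i=DZ_i\cdot\xi$. Evaluating at $o$ shows that the independent vectors $Z_i(o)$ lie in $\ker D\xi(o)$. So they span the complexified tangent space of the zero section. Differentiating the same identity at $o$ gives
\[
\partial_{Z_i(o)}(D\xi)=\big[DZ_i(o),D\xi(o)\big]\,.
\]
It follows that the derivative of $\tr(D\xi)^k$ along $Z_i(o)$ is zero. On the zero section $\tr(D\xi)^k=\tr Y^k$ for $k\ge1$. Hence $x_0$ is a critical point of $\tr Y^k$.

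Finally, let $s=2n-1$, and suppose that the open set $M'$ where $Y$ is not nilpotent is non-empty. On $M'\cap M^\circ$ we have $r\geq1$, so $r=1$ and equality holds. Thus $d\tr Y^k=0$ on the closure of $M'$. Off this closure $\tr Y^k$ vanishes. As $M$ is connected, the characteristic polynomial of $Y$ is constant. Evaluating it at a point of $M'\cap M^\circ$, we find that its roots are non-zero and have rational ratios.
\qed

\subsection{Proof of Theorem \ref{T:2}}\label{S:T2}
By Theorem \ref{T:1}, $n$ is even and $Y$ has constant eigenvalues $\pm ib_1,\ldots,\pm ib_m$, with the $b_j$ positive and distinct. If $n=2$, then $B$ is a constant multiple of the area form. So $Y$ is parallel in all cases. By the local de Rham theorem, $M$ is locally a product of $m$ K\"ahler manifolds, and $Y=b_jJ$ on the $j$-th factor, where $J$ is the complex structure. We write $v=v_1+\cdots+v_m$ accordingly.

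Work at $x_0\in M^\circ$. We saw in \S\ref{S:T1} that $\xi=c\,S$ for some $c\in\mathcal K$. Since $S$ preserves $\Omega$, the form $dH/c$ is closed:
\begin{equation}\label{E:dc}
dc\wedge dH=0\,.
\end{equation}

We compute the first terms of $c$. Grade functions and vector fields by their weight under the dilations $v\mapsto tv$. Then $\xi=\varrho+G$, where the vertical field $\varrho=Yv$ has weight $0$ and the geodesic spray $G$ has weight $1$. In a complex frame of eigenvectors of $Y$, the field $\varrho$ is linear and diagonal. So $\mathrm{ad}\,\varrho$ is diagonalizable on the fields of each weight. Successive conjugations by exponentials of fields of positive weight therefore bring $\xi$ to the form
\[
\varrho+N_1+N_2+\cdots,\qquad[\varrho,N_k]=0\,,
\]
with $N_k$ of weight $k$.

For an eigenvalue $\lambda$ of $Y$, let $v^\lambda$ be the component of $v$ in the $\lambda$-eigenspace and $G_\lambda$ its horizontal lift. Then $G=\sum G_\lambda$. Because $Y$ is parallel, $[\varrho,G_\lambda]=\lambda G_\lambda$, and $[G_\lambda,G_\mu]$ is the vertical field $-R(v^\lambda,v^\mu)v$, where $R$ is the curvature tensor. The first conjugation uses $K=\sum G_\lambda/\lambda$, and gives
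\[
e^{\mathrm{ad}K}\xi=\varrho+\tfrac12[K,G]+\cdots.
\]
So $N_1=0$, and $N_2$ is the component of $\frac12[K,G]$ commuting with $\varrho$. This is the vertical field
\[
N_2=\sum_j\frac{1}{ib_j}\,[G_{ib_j},G_{-ib_j}]=-\sum_j\frac1{2b_j}\,R(v_j,Jv_j)v_j\,.
\]

The field $N_2+N_3+\cdots$ is nilpotent on each $\OO/\mm^k$, so after the conjugations $S=\varrho$. The coefficients of $\varrho$ have no common factor. Hence the transform of $c$ lies in $\OO$, and it equals $1+c_2+\cdots$ with $c_2$ quadratic in $v$ and $N_2=c_2\varrho$. In other words,
\begin{equation}\label{E:curv}
R(v_j,Jv_j)v_j=-2b_j^2\,c_2(v)\,Jv_j\qquad(1\le j\le m)\,.
\end{equation}

If $m\ge2$, then $c_2$ depends only on $v_1$, and also only on $v_2$. So $c_2=0$. Each factor has zero holomorphic sectional curvature, and is therefore flat. This is case (ii).

If $m=1$, the gradient $4R(v,Jv)Jv$ of the quartic $g(R(v,Jv)Jv,v)$ is proportional to $v$, by \eqref{E:curv}. So the holomorphic sectional curvature is a function $\kappa$ of the point alone, on $M^\circ$ and by continuity on $M$. Then $c_2=\kappa H/b_1^2$. The term of weight $4$ in \eqref{E:dc} gives $H\,d\kappa\wedge dH=0$, whence $d\kappa=0$ at $x_0$. So $\kappa$ is constant. This is case (i).

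Conversely, in case (i) the local holomorphic Killing fields preserve $B$, and Noether's theorem attaches to them integrals of degree one. Their lifts span the tangent spaces of the hypersurfaces $H=\mathrm{const}>0$, so $2n-1$ of these integrals are independent. In case (ii) we take the $n$ components of $x-Y^{-1}v$, together with $n-1$ independent polynomial invariants of the circle action $v\mapsto e^{tY}v$.
\qed

\subsection{Two examples}\label{S:examples}

\begin{example}
Let $n\ge 3$ be odd, and let $B$ be a constant form of rank $n-1$ on the Euclidean space $\mathbb R^n$, with $r=1$. The components of $v-Yx$ are $n$ integrals. The circle action $e^{tY}$ on the image of $Y$ has $n-2$ independent polynomial invariants. Together they give $2n-2$ independent polynomial integrals, so Corollary \ref{C:odd} is sharp.
\end{example}

\begin{example}
On the Minkowski space $\mathbb R^{2,1}$ take a constant null field, so that $Y\ne0$ and $Y^3=0$. Then $\xi$ is linear and nilpotent, and its flow is polynomial in time. Choose a linear function $\ell$ with $\xi\ell\neq0$ and $\xi^2\ell=0$. Following the flow for the time $-\ell/\xi\ell$ gives an invariant projection onto the hyperplane $\ell=0$. Its components, multiplied by a power of the integral $\xi\ell$, are five independent polynomial integrals. So the Lorentzian version of the problem does have solutions. By Theorem \ref{T:1}, all of them have a null field.
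\end{example}

\section{Magnetic systems with an infinitesimal automorphism}

\subsection{Description of the integrals}
We turn to the system \eqref{E:H}, and work with holomorphic germs at a generic point. The Hamiltonian field is
\[
\xi=Q_I\,\partial_x+2p\,\partial_y-Q_y\,\partial_p\,.
\]
As $Q_I=2q(I-a)$ and $a$ is not constant,
\begin{equation}\label{E:mag}
Q_I\ \text{ is not the product of a function of $y$ and a function of $I$.}
\end{equation}

Put $\Delta=H-Q(y,I)$, so that $p^2=\Delta$. Every polynomial in the momenta is uniquely of the form $U+pV$, where $U$ and $V$ are polynomials in $H,I$ with coefficients depending on $x,y$. Derivatives of $U$, $V$ and $\Delta$ are taken with $H$ and $I$ fixed. When $U$ and $V$ do not depend on $x$,
\begin{equation}\label{E:UV}
\xi(U+pV)=2p\,U_y+2\Delta V_y-Q_yV\,.
\end{equation}

The term of top degree of a polynomial integral is a Killing tensor of $g$. We use two classical facts \cite{T}: the Killing tensors of given degree form a finite-dimensional space, and those of the Euclidean metric are polynomial in Cartesian coordinates. By the first, $L_X=\partial_x$ acts on the finite-dimensional space of integrals of degree at most $d$, for each $d$. This gives the analogue of \cite[Proposition 3.1]{MPP}.

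\begin{prop}\label{P:two}
The system is superintegrable if and only if it has an integral of one of the forms
\[
x\,\varphi+pV\quad(0\ne\varphi\in\C[H,I])\,,\qquad\qquad e^{\mu x}(U+pV)\ne0\quad(\mu\in\C^*)\,,
\]
with $U$ and $V$ independent of $x$.
\end{prop}

\begin{proof}
Let $U+pV$ be an integral independent of $x$. By \eqref{E:UV}, $U_y=0$ and $(\Delta V^2)_y=0$. The polynomial $\Delta V^2\in\C[H,I]$ is then divisible by the infinitely many distinct polynomials $H-Q(y,I)$, so $V=0$. Hence the kernel of $L_X$ is $\C[H,I]$.

Suppose that there are other integrals. Either $L_X$ has a non-zero eigenvalue, and an eigenvector has the second form, or some integral is sent by $L_X$ to a non-zero $\varphi\in\C[H,I]$. In the latter case the integral is $x\varphi+U+pV$. Here $U_y=0$ by \eqref{E:UV}, so $U$ can be dropped.

Conversely, an integral which depends on $x$ is independent of $H$ and $I$. The same then holds for its real or its imaginary part.
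\end{proof}

\subsection{The envelope}\label{S:env}
{\it Until \S\ref{S:T3} we assume that $W$ is not constant.} By \eqref{E:mag}, $Q_y$ has degree one or two in $I$. Near a generic point its roots $b(y)$ are holomorphic and have constant multiplicities. Each of them satisfies, for generic $y$,
\begin{equation}\label{E:drift}
Q_I\big(y,b(y)\big)\neq0\,.
\end{equation}
Otherwise we would have $b=a$, and then $W'=Q_y(y,a)=0$.

A non-constant root $b$ defines an arc in the plane with coordinates $(H,I)$,
\[
z(y)=\big(Q(y,b(y)),\,b(y)\big)\,,
\]
which is a branch of the envelope of the parabolas $\Delta=0$. Fix a generic $y_0$. Then
\[
\Delta\big(y_0;z(y_1)\big)=\int_{y_0}^{y_1}Q_y\big(y,b(y_1)\big)\,dy\,.
\]
If $b$ has multiplicity $m$, the integrand is a unit times $(b(y_1)-b(y))^m$. Consequently
\begin{equation}\label{E:contact}
\Delta(y_0;\cdot)\ \text{ vanishes to order exactly $m+1$ along the arc at } z(y_0)\,.
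\end{equation}

\subsection{The eigenvalue zero}
Consider the operator $\mathcal L\Psi=\Psi-2(e-t)\Psi_t$. We let it act on functions $\Psi(t,e)$ which are holomorphic in $t$ and rational in $e$, with a denominator independent of $t$.

\begin{lemma}\label{L:P}
A function of $t$ alone lies in the image of $\mathcal L$ if and only if it belongs to $\mathcal P$.
\end{lemma}

\begin{proof}
Expand $\Psi$ in partial fractions with respect to $e$. The image of a polar part is a polar part at the same point plus a function of $t$. So $\mathcal L\Psi$ is independent of $e$ if and only if this holds for the polynomial part and for each polar part separately.

For a polynomial $\sum_{k\ge0}\psi_ke^k$, the conditions are $2\psi_{k-1}'=\psi_k+2t\psi_k'$ for $k\geq1$, and the image is $\psi_0+2t\psi_0'$. By descending induction the $\psi_k$ are polynomials. The operator $1+2t\partial_t$ is bijective on $\C[t]$ and preserves degrees, so every polynomial is obtained.

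For a polar part $\sum_{k\ge1}\psi_k(e-c)^{-k}$, put $u=t-c$. The conditions are $\psi_k+2u\psi_k'=2\psi_{k+1}'$, and the image is $-2\psi_1'$. The kernel of $1+2u\partial_u$ is spanned by $u^{-1/2}$. By descending induction, $\psi_k\in u^{-1/2}\,\C[u^{-1}]$. Starting from any $\psi_1$ in this space, the recursion can be solved inside it and terminates. So the images fill $u^{-3/2}\,\C[u^{-1}]$.
\end{proof}

\begin{prop}\label{P:nil}
There is an integral of the first form if and only if $Q$ is as in {\rm(d)}.
\end{prop}

\begin{proof}
The function $x\varphi+pV$ is an integral exactly when
\begin{equation}\label{E:nil}
\varphi\,Q_I+2\Delta V_y-Q_yV=0\,.
\end{equation}
Given a solution, we may assume that no non-constant factor of $\varphi$ divides $V$.

Suppose that $Q_y$ has a non-constant root. Evaluating \eqref{E:nil} at $z(y)$ and using \eqref{E:drift}, we see that the arc lies in a component $\Gamma$ of $\{\varphi=0\}$. At each point of $\Gamma$, equation \eqref{E:nil} says that $\Delta V^2$ is independent of $y$. At the point $z(y_1)$ this function vanishes for $y=y_1$, hence for all $y$. By \eqref{E:contact}, $V$ vanishes on $\Gamma$, which we have excluded. So the roots of $Q_y$ are constant, that is,
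\[
Q=A(I)+t(y)\,C(I)\,.
\]

For such a $Q$, use $t$ as a coordinate and put $\theta=dy/dt$, $e=(H-A)/C$ and $\Psi=CV/\varphi$. Then $\Delta=C\,(e-t)$, and \eqref{E:nil} becomes
\[
(A'+tC')\,\theta=\mathcal L\Psi\,.
\]
By \eqref{E:mag}, $A'$ and $C'$ are linearly independent. Giving $I$ two generic values, we deduce from Lemma \ref{L:P} that $\theta$ and $t\theta$ belong to $\mathcal P$. Conversely, if $\theta=\mathcal L\Psi_0$ and $t\theta=\mathcal L\Psi_1$, then $\Psi=A'\Psi_0+C'\Psi_1$ yields a solution of \eqref{E:nil} after clearing denominators.

The functions $(t-c)^{-1/2}$ are linearly independent modulo $\mathcal P$. So, for $\theta\in\mathcal P$, we have $t\theta\in\mathcal P$ if and only if $\theta$ has no term $(t-c)^{-3/2}$. This means that its primitive $y$ belongs to $\mathcal P$.
\end{proof}

\subsection{Non-zero eigenvalues}

\begin{prop}\label{P:exp}
If there is an integral of the second form, then $Q$ is as in {\rm(b)} or {\rm(c)}.
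\end{prop}

\begin{proof}
Let the integral be $e^{\mu x}f$, with $f=U+pV$. We may assume that no non-constant element of $\C[H,I]$ divides both $U$ and $V$. As a function of $(y,I,p)$, $f$ satisfies
\begin{equation}\label{E:f}
\mu\,Q_I\,f+2p\,f_y-Q_y\,f_p=0\,.
\end{equation}
The substitution $(x,p)\mapsto(-x,-p)$ reverses $\xi$. So $e^{-\mu x}(U-pV)$ is an integral too, and the product
\[
\Phi=U^2-\Delta V^2
\]
is a non-zero element of $\ker L_X=\C[H,I]$.

\smallskip
{\it Step 1: the envelope is contained in $\{\Phi=0\}$.}
If $q$ were constant, the term of top degree of $e^{\mu x}f$ would be polynomial in $x$, which is absurd. So $Q_y$ has degree two. Suppose that it has a constant root $b$. Then $f|_{I=b}$ is a non-zero polynomial in $p$, and the term of lowest degree in \eqref{E:f} contradicts \eqref{E:drift}. Thus every root is non-constant. Setting $I=b(y)$ and $p=0$ in \eqref{E:f}, we find that $f$ vanishes there. Hence $\Phi(z(y))=0$.

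\smallskip
{\it Step 2: a trace formula.}
From now on, a {\it component} means an irreducible component $\Gamma$ of $\{\Phi=0\}$ on which $I$ is not constant. We denote its multiplicity in $\Phi$ by $n_\Gamma$. For generic $y$, $V$ does not vanish identically on $\Gamma$, since otherwise $U$ would too. So $\sigma=-U/V$ is a rational function on $\Gamma$, depending on $y$, and
\[
\sigma^2=H-Q(y,I)\quad\text{on }\Gamma\,.
\]
In view of \eqref{E:contact}, the roots of $Q_y$ are simple. There are therefore two arcs $z_1$ and $z_2$.

We have $f(p)f(-p)=\Phi(p^2+Q,I)$. So for generic $(y,I)$ the roots of $f$, as a polynomial in $p$, are the values of $\sigma$ at the points of the components above $I$, with multiplicities $n_\Gamma$. Write $f=f_Np^N+f_{N-1}p^{N-1}+\cdots$. The two leading terms of \eqref{E:f} give $\partial_yf_N=0$ and $\mu Q_If_N+2\partial_yf_{N-1}=0$. As the roots have sum $-f_{N-1}/f_N$, we obtain
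\begin{equation}\label{E:trace}
\mu\,Q_I=2\sum_\Gamma n_\Gamma\,\partial_y\Tr_\Gamma\sigma\,,
\end{equation}
where $\Tr_\Gamma$ is the trace for the map $I:\Gamma\to\C$.

\smallskip
{\it Step 3: there are two components, and $\sigma$ is affine in $I$ on each.}
Fix a generic $y$ and work on the smooth compact model of a component $\Gamma$. Since $q$ is not constant, $H-Q$ has at each pole of $I$ a pole of at least twice the order. It also has a pole wherever $H$ is infinite and $I$ is finite. So its zeros lie at finite points.

These zeros have even order and vary holomorphically with $y$. Differentiating the equation $H-Q=0$ along one of them gives $Q_y=0$. Hence the zeros of $\sigma$ lie on the arcs, at $z_1(y)$ or $z_2(y)$, and by \eqref{E:contact} they are simple. If $\Gamma$ contains $\delta$ of the two arcs, we conclude that
\[
1\le\deg I\le\deg\sigma=\delta\le2\,,
\]
and that the polar divisor of $\sigma$ contains that of $I$.

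Suppose that $\delta=2$. Then $\Gamma$ is the only component, and there are two cases.

If $\deg I=1$, then $\Gamma$ is a graph $H=\eta(I)$ and $\sigma$ is a rational function of $I$ of degree two. By \eqref{E:trace},
\[
\mu\,\sigma\,Q_I=2n_\Gamma\,\sigma\sigma_y=-n_\Gamma\,Q_y\,.
\]
Comparing degrees shows that the pole of $\sigma$ at infinity is simple. Its other pole is then the root $a(y)$ of $Q_I$. This is a pole of $\eta$, so $a$ is constant, a contradiction.

If $\deg I=2$, then $\sigma$ and $I$ have the same polar divisor. Let $\sigma_\pm$ and $\eta_\pm$ be the two values of $\sigma$ and $H$ above $I$. Both $\sigma_++\sigma_-$ and $(\sigma_+-\sigma_-)^2$ are polynomials in $I$, and
\[
(\sigma_++\sigma_-)^2(\sigma_+-\sigma_-)^2=(\eta_+-\eta_-)^2
\]
is non-zero and independent of $y$. So $\Tr_\Gamma\sigma$ is a function of $y$ times a function of $I$. Now \eqref{E:trace} contradicts \eqref{E:mag}.

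Hence $\delta=1$ for every component. There are exactly two components $H=\eta_j(I)$, $j=1,2$, with multiplicities $n_j$. On them $\sigma=\ell_j(y,I)$ is affine in $I$, and $\eta_j=Q+\ell_j^2$.

\smallskip
{\it Step 4: integration.}
The product $(\ell_1+\ell_2)(\ell_1-\ell_2)=\eta_1-\eta_2$ is non-zero and independent of $y$. So there are $L_1,L_2\in\C[I]$ of degree at most one, and a function $t(y)$, with
\[
\ell_1+\ell_2=2i\,tL_1\,,\qquad\ell_1-\ell_2=2i\,t^{-1}L_2\,.
\]
Put $E=(\eta_1+\eta_2)/2$, $m_1=n_1+n_2$ and $m_2=n_1-n_2$. Using \eqref{E:trace}, we get
\[
Q=E+t^2L_1^2+t^{-2}L_2^2\,,\qquad
\mu\,Q_I=2i\,\partial_y\big(m_1tL_1+m_2t^{-1}L_2\big)\,.
\]
By \eqref{E:mag}, $t$ is not constant, $m_1m_2\ne0$, and $L_1,L_2$ are linearly independent. Let $k_j$ be the slope of $L_j$. Exchanging the indices and inverting $t$ if necessary, we may assume $k_1\ne0$. Write $E'=2\varepsilon_1L_1+2\varepsilon_2L_2$. Comparing the coefficients of $L_1$ and $L_2$ gives
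\[
\mu(\varepsilon_1+k_1t^2)=i\,m_1t'\,,\qquad\mu(\varepsilon_2t^2+k_2)=-i\,m_2t'\,.
\]
Therefore $\varepsilon_2=\nu k_1$ and $k_2=\nu\varepsilon_1$, where $\nu=-m_2/m_1\in\Q^*$.

If $k_2\neq0$, put $\tau^2=\varepsilon_1/k_1$. After translating $y$, we have $t=\tau\tan(ky)$ for some $k\in\C^*$, and $E=\tau^2L_1^2+\tau^{-2}L_2^2$ up to a constant. So
\[
Q=\frac{(\tau L_1)^2}{\cos^2(ky)}+\frac{(L_2/\tau)^2}{\sin^2(ky)}\,,
\]
and the ratio of the slopes is $k_2/(\tau^2k_1)=\nu$. This is (b).

If $k_2=0$, then $\varepsilon_1=0$. After translating $y$, we have $t=\gamma/y$ for some $\gamma\in\C^*$, and $E=2\nu L_1L_2$ up to a constant. This is (c), with $L=\gamma L_1$ and $\omega=L_2/\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{T:3}}\label{S:T3}
Suppose that the system is superintegrable. If $W$ is constant, Theorem \ref{T:2} gives (a). If not, Propositions \ref{P:two}, \ref{P:nil} and \ref{P:exp} give (b), (c) or (d).

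Conversely, case (a) is superintegrable by Theorem \ref{T:2}. In case (d) an integral was built in the proof of Proposition \ref{P:nil}, and this construction makes no use of the assumption on $W$. In cases (b) and (c) put, respectively,
\[
\ell_\pm=i\big(L_1\tan(ky)\pm L_2\cot(ky)\big)\,,\qquad\qquad\ell_\pm=i\big(L/y\pm\omega y\big)\,.
\]
Then $Q+\ell_\pm^2$ does not depend on $y$, which implies
\[
\xi(p-\ell_\pm)=-2\,(\partial_y\ell_\pm)\,(p-\ell_\pm)\,.
\]
The rationality hypothesis provides integers $n_\pm$ and $\mu\in\C^*$ such that $\mu Q_I=2\,\partial_y(n_+\ell_++n_-\ell_-)$. Changing the signs of the $\ell_\pm$ if necessary, we may assume $n_\pm\geq0$. Then
\[
e^{\mu x}(p-\ell_+)^{n_+}(p-\ell_-)^{n_-}
\]
is an integral, and Proposition \ref{P:two} applies.
\qed

\begin{example}\label{Ex:plane}
Take $A=I^2$ and $C=I$ in (d). The metric is Euclidean and the magnetic field is proportional to $t'(y)$. So every element of $\mathcal P$ which is not affine gives a superintegrable system with a non-uniform field on a domain of the plane. For $y=t^{-3/2}$ we find
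\[
H=I^2+p^2+I\,y^{-2/3}\,.
\]
With $h=H-I^2$, it has the quartic integral
\[
2x\,h^2-2y\,Ip\,h-y^{1/3}p\,(4I^2+3h)\,.
\]
\end{example}

\section{Problems}

\subsection{Even dimensions}
For $n\geq4$, Theorem \ref{T:1} makes the eigenvalues of $Y$ constant, but we have not shown that $Y$ is parallel. Even when $Y^2=-\mathrm{Id}$, we only know that the structure is almost K\"ahler.

\begin{problem}
Does Theorem \ref{T:2} hold in all dimensions without the assumption that $B$ is parallel?
\end{problem}

\subsection{Surfaces without automorphisms}
The list in Theorem \ref{T:3} does not exhaust the superintegrable magnetic systems on surfaces. An anisotropic oscillator in a uniform field is superintegrable when its two normal frequencies are commensurable, and it has no infinitesimal automorphism.

\begin{problem}
Find all the superintegrable systems on surfaces with a non-zero magnetic field, a potential, and no infinitesimal automorphism.
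\end{problem}

\begin{thebibliography}{99}

\bibitem{AB} L. Asselle and G. Benedetti, {\it Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems}, Ergodic Theory Dynam. Systems {\bf 42} (2022).

\bibitem{BBS} G. Benedetti, J. Bimmermann and S. Sanjay, {\it On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to magnetic systems and almost-K\"ahler manifolds}, preprint.

\bibitem{BW} J. B\'erub\'e and P. Winternitz, {\it Integrable and superintegrable quantum systems in a magnetic field}, J. Math. Phys. {\bf 45} (2004).

\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, {\it Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065.

\bibitem{CLZ} W. Cong, J. Llibre and X. Zhang, {\it Generalized rational first integrals of analytic differential systems}, J. Differential Equations {\bf 251} (2011).

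\bibitem{K} M. Kruskal, {\it Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys. {\bf 3} (1962).

\bibitem{KP} E. A. Kudryavtseva and S. A. Podlipaev, {\it Superintegrable Bertrand magnetic geodesic flows}, J. Math. Sci. {\bf 259} (2021).

\bibitem{MSW} A. Marchesiello, L. \v Snobl and P. Winternitz, {\it Three-dimensional superintegrable systems in a static electromagnetic field}, J. Phys. A {\bf 48} (2015).

\bibitem{MPP} D. Mar\'{\i}n, J. V. Pereira and L. Pirio, {\it On planar webs with infinitesimal automorphisms}, in: Inspired by S. S. Chern, Nankai Tracts Math. {\bf 11}, World Scientific, 2006.

\bibitem{MS} V. S. Matveev and V. V. Shevchishin, {\it Two-dimensional superintegrable metrics with one linear and one cubic integral}, J. Geom. Phys. {\bf 61} (2011); arXiv:1010.4699.

\bibitem{MC} H. V. McIntosh and A. Cisneros, {\it Degeneracy in the presence of a magnetic monopole}, J. Math. Phys. {\bf 11} (1970).

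\bibitem{T} G. Thompson, {\it Killing tensors in spaces of constant curvature}, J. Math. Phys. {\bf 27} (1986).

\bibitem{V} G. Valent, {\it Superintegrable models on Riemannian surfaces of revolution with integrals of any integer degree (I), (II)}, arXiv:1703.10870 and arXiv:1806.10978.

\bibitem{Wa} S. Walcher, {\it On differential equations in normal form}, Math. Ann. {\bf 291} (1991).

\bibitem{Z} N. T. Zung, {\it Convergence versus integrability in Poincar\'e--Dulac normal form}, Math. Res. Lett. {\bf 9} (2002).

\end{thebibliography}

\end{document}
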